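\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumerate}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Cc}{\mathbb C}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ff}{\mathbb F}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Fs}{\mathcal F}
\newcommand{\Ls}{\mathcal L}
\newcommand{\Cd}{\mathcal C}
\newcommand{\m}{\mathfrak m}
\newcommand{\tl}{\widetilde}
\newcommand{\Dsg}{D_{\mathrm{sg}}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\CH}{CH}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title{Minimal resolutions beyond dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the minimal Picard number of a resolution of a nodal fourfold. It is given by the critical exponent of a binary code defined by algebraic cycles, and every binary code occurs. We also disprove the two factorization statements in H.-K. Chen's conjecture on minimal resolutions.
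\end{abstract}
\maketitle

\section{Introduction}

A surface has a smallest resolution of singularities, and every other resolution can be blown down to it. H.-K. Chen \cite{ch} showed that much of this survives for threefolds. Call a resolution \emph{P-minimal} if its Picard number is as small as possible, and \emph{B-minimal} if each of its Betti numbers is as small as possible. In dimension three the two notions agree. For a $\Q$-factorial terminal threefold these resolutions are the shortest ones among those constructed by J. A. Chen \cite{jc}, so the number of their exceptional divisors is a sum of local invariants. Any two are connected by desingularizations of flops, and any resolution reaches them through such maps and smooth blow-downs.

For a projective variety $X$ of arbitrary dimension, it is conjectured in \cite[Section 8.1]{ch} that:
\begin{enumerate}[(1)]
\item $X$ has a B-minimal resolution.
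\item Any two B-minimal resolutions are connected by desingularizations of $\Q$-factorial terminal flops.
\item Any resolution is taken to a B-minimal one by a sequence of smooth blow-downs, smooth flips and desingularizations of such flops.
\end{enumerate}

In this paper we determine what happens for the simplest singular fourfolds. Let $X$ be a \emph{nodal fourfold}, that is, a projective fourfold whose only singularities are ordinary double points $p_1,\dots,p_N$. To an irreducible surface $Z\subset X$ we attach the word
\[ \mu(Z)=(\mult_{p_1}Z,\dots,\mult_{p_N}Z)\bmod 2. \]
The \emph{code} $\Cd(X)\subset\Ff_2^N$ is the span of these words. A node is \emph{odd} if some word is non-zero there, and \emph{even} otherwise. Let $e(X)$ be the number of even nodes. Let $c(X)$ be the least number of words of $\Cd(X)$ whose supports cover the odd nodes. This is the critical exponent, in the sense of Crapo and Rota \cite{cr}, of the code with its zero coordinates deleted.

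\begin{thm}\label{thm1}
A P-minimal resolution of a nodal fourfold $X$ has exactly $e(X)+c(X)$ exceptional divisors. If $X$ has an odd node, then the Hodge number $h^{3,1}$ is unbounded among its P-minimal resolutions.
\end{thm}

The answer does not reduce to local data, because the code is arbitrary.

\begin{thm}\label{thm2}
For every $N\geq1$ there is an irreducible family of rational fourfolds with $N$ nodes in which every subspace of $\Ff_2^N$ occurs as the code of some member.
\end{thm}

In this one equisingular family, the number in Theorem \ref{thm1} takes every value from $1$ to $N$. For another example, take the cut space of a simple graph $G$ with $N$ edges. A cover of the edges by $k$ cuts amounts to a proper colouring by $\Ff_2^k$. Hence the corresponding fourfold needs exactly $\lceil\log_2\chi(G)\rceil$ exceptional divisors, where $\chi(G)$ is the chromatic number.

We can also say exactly when statement (1) holds for a nodal fourfold.

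\begin{cor}\label{cor}
A nodal fourfold has a B-minimal resolution if and only if it has at most one odd node. In this case the blow-up of the nodes is B-minimal.
\end{cor}

One may still hope that statements (2) and (3) hold whenever B-minimal resolutions exist. They do not. A smooth variety is its own unique B-minimal resolution, and (3) fails already in this case.

\begin{thm}\label{thm3}
For every $n\geq4$ there is a birational morphism $W\to A$ of smooth projective $n$-folds with $\rho(W/A)=2$ such that no smooth blow-down, flip, inverse of a flip or desingularization of a flop starts from $W$.
\end{thm}

\begin{thm}\label{thm4}
For every $n\geq5$ there is a normal projective $n$-fold with two different B-minimal resolutions, such that no desingularization of a flop starts from either of them.
\end{thm}

We do not settle statement (2) in dimension four.

We now describe the proofs and their sources. Blowing up a smooth surface through a fourfold node resolves the node. This local model appears in the classification of Andreatta and Wi\'sniewski \cite{aw}. Our starting point is that one surface can resolve many nodes at once. We construct such surfaces as degeneracy loci, as in Kleiman's smoothing of cycles \cite{kl}, using Cohen--Macaulay sheaves in place of vector bundles. The sheaves come from the singularity category, by an argument in the spirit of \cite{th,kps}. For the lower bound we prove that the exceptional quadric of a node can be avoided only by extracting a divisor over a surface which is smooth at the node.

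Our bounds on Betti numbers use an elementary form of the geometric extensions of McNamara and of Hone and Williamson, see \cite{hw}. Factorization by smooth flops was recently studied by Xie for toric threefolds \cite{xie} and by Fujino and Sato for fourfolds \cite{fs}. Theorems \ref{thm3} and \ref{thm4} rule out the larger class of desingularized flops.

Section \ref{spre} contains preliminaries. Section \ref{scon} constructs resolutions with few exceptional divisors, and Section \ref{sest} proves the lower bounds. The examples for Theorems \ref{thm3} and \ref{thm4} are built in Section \ref{scmp}. The main theorems are proved in Section \ref{smain}, and the last section discusses a consequence and what remains open.

\section{Preliminaries}\label{spre}

\subsection{Notations and conventions}
We work over $\Cc$. As in \cite{ch}, a resolution of a projective variety $X$ is a birational morphism $W\to X$ from a smooth projective variety. It need not be an isomorphism over the smooth locus. Comparing on a common resolution, one sees that $\rho(W)$ and $b_2(W)$ each differ from the number of exceptional divisors by a constant depending only on $X$.

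A smooth blow-down is the blow-up morphism of a smooth projective variety along a smooth centre of codimension at least two. A birational map $W\dashrightarrow W'$ of smooth projective varieties is a \emph{desingularization of a flop} if it is induced by a flop $T\dashrightarrow T'$ of $\Q$-factorial terminal projective varieties and resolutions $W\to T$, $W'\to T'$. We do not ask these resolutions to be minimal, which only strengthens Theorems \ref{thm3} and \ref{thm4}.

\subsection{Nodes}\label{snode}
A nodal fourfold $X$ is locally factorial. Hence the exceptional locus of any resolution is a divisor. We write $\pi:\tl X\to X$ for the blow-up of the nodes. Its exceptional divisors are smooth quadric threefolds $Q_i$ with normal bundle $\Oo(-1)$, and
\[ K_{\tl X}=\pi^*K_X+2\sum Q_i. \]
In particular, every divisor centred at a node has discrepancy at least two.

If $\tl Z$ is the strict transform of a surface $Z$, then $\mult_{p_i}Z=-\tl Z\cdot Q_i^2$ is the degree of the $1$-cycle $\tl Z\cdot Q_i$. Surfaces contained in $\bigcup Q_j$ have even intersection number with $Q_i^2$. So $\mu$ defines a homomorphism $\CH_2(X)\to\Ff_2^N$.

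\begin{lem}\label{blow}
Let $Z\subset X$ be a smooth irreducible surface. Then $\Bl_ZX$ is smooth over $Z$. Its fibre over a node on $Z$ is $\Pp^2$, and its exceptional divisor is irreducible.
\end{lem}
\begin{proof}
Near a node on $Z$, write $Z=(x_1=x_2=x_3=0)\subset\Cc^5$ and $X=(\sum x_ia_i=0)$. The Hessian is non-degenerate. So after a linear change of the $x_i$, the functions $y_1=a_1$ and $y_2=a_2$ restrict to coordinates on $Z$, and the linear part of $a_3$ is $\sum c_ix_i$ with $c_3\neq0$.

The blow-up is the hypersurface $\xi_1y_1+\xi_2y_2+\xi_3a_3=0$ in $\Bl_Z\Cc^5\subset\Cc^5\times\Pp^2$. It contains the whole $\Pp^2$ over the origin. At a point of this $\Pp^2$ with $\xi_i\neq0$, $i\leq2$, the derivative in $y_i$ is non-zero. At $(0:0:1)$ the derivative in $x_3$ is $c_3$. This proves smoothness. The exceptional divisor has pure dimension three and is a $\Pp^1$-bundle over $Z$ away from the nodes, so it is irreducible.
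\end{proof}

Nodal fourfolds arise as follows. Let $V$ be a smooth projective fourfold and $Y\subset V$ a surface whose singularities are $A_1$ points. Near such a point $Y=(x=q=0)$, where $q$ is a non-degenerate quadratic form in the other three coordinates. Then $\Bl_YV$ is given by $t_0x+t_1q=0$. So it has one node, at $t_0=0$, over each singular point of $Y$, and no other singularity.

\subsection{Singularity categories}\label{ssg}
Let $(R,\m)$ be the complete local ring of a fourfold node. It is factorial. We write $\Dsg$ for the bounded derived category modulo perfect complexes, and we use two known facts.
\begin{itemize}
\item By Kn\"orrer periodicity \cite{kn}, $R$ has a unique indecomposable non-free maximal Cohen--Macaulay module $S$. Every object of $\Dsg(R)$ is isomorphic to some $S^{\oplus k}$, and $S[1]\cong S$.
\item Completion at the nodes is a fully faithful functor $\Dsg(X)\to\bigoplus_{i=1}^N\Dsg(R)$, see \cite{or}.
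\end{itemize}

\subsection{Maps to abelian varieties}
\begin{lem}\label{alb}
Let $T\to T'$ be a birational morphism of normal projective varieties, where $T'$ has rational singularities. If $X$ is finite over an abelian variety, then every morphism $T\to X$ factors through $T'$.
\end{lem}
\begin{proof}
A rational map from a variety with rational singularities to an abelian variety is a morphism \cite[Lemma 8.1]{ka}. It lifts to $X$ because $T'$ is normal.
\end{proof}
The lemma applies when $T'$ is terminal, and when $T'$ is the base of a flip or a flop \cite[Chapter 5]{km}.

\section{Constructing resolutions}\label{scon}

This section proves the following proposition.

\begin{pro}\label{surf}
Let $X$ be a nodal fourfold and $0\neq w\in\Cd(X)$. Then there is a smooth irreducible surface $Z\subset X$ which contains $p_i$ exactly when $w_i=1$. One can take $p_g(Z)$ arbitrarily large.
\end{pro}

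\begin{lem}\label{parity}
Let $Z\subset X$ be an irreducible surface and $p$ a node. If $\widehat\Oo_{Z,p}\cong S^{\oplus k}$ in $\Dsg(R)$, then $k\equiv\mult_pZ\pmod 2$.
\end{lem}
\begin{proof}
Let $B\to\operatorname{Spec}R$ be the blow-up of $\m$, with exceptional quadric $i:Q\to B$. The group $K_0(Q)$ has a basis $1,h,\ell,\mathrm{pt}$, given by the structure sheaves of $Q$, a hyperplane section, a line and a point. Since $h^2=2\ell-\mathrm{pt}$ and $h\ell=\mathrm{pt}$, we have
\[ K_0(Q)/(h)=\Z\oplus(\Z/2)\ell. \]
For a finite $R$-module $M$, choose a coherent sheaf $\tl M$ on $B$ which agrees with $M$ away from $Q$. Let $\epsilon(M)\in\Z/2$ be the coefficient of $\ell$ in $[Li^*\tl M]$. The image of $Li^*i_*$ is the ideal $(h)$. So by the localization sequence $\epsilon$ is well defined and additive.

As $\epsilon(R)=0$, it descends to $K_0(\Dsg(R))$. Taking $\tl M=\Oo_{\tl Z}$ gives $k\,\epsilon(S)\equiv\mult_pZ$. The same computation for a plane in $\operatorname{Spec}R$ shows that $\epsilon\neq0$, so $\epsilon(S)=1$.
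\end{proof}

\begin{lem}\label{sheaf}
For $w\in\Cd(X)$ there is a maximal Cohen--Macaulay sheaf $\Fs$ on $X$ whose completion at $p_i$ is free if $w_i=0$, and is the sum of $S$ and a free module if $w_i=1$.
\end{lem}
\begin{proof}
Write $S_i$ for $S$ placed at $p_i$. The essential image $\mathcal D$ of $\Dsg(X)$ in $\bigoplus\Dsg(R)$ is a full triangulated subcategory. By Lemma \ref{parity} it contains an object $\bigoplus S_i^{\oplus k_i}$ with $k_i\equiv w_i$.

The skyscraper sheaf at $p_i$ gives $S_i^{\oplus a}\in\mathcal D$ for some $a\geq1$. The cone of a projector of this object with kernel $S_i$ is $S_i^{\oplus2}$. Taking cones of split injections, we can now lower each $k_i$ to $0$ or $1$.

Up to a shift, the resulting object is represented by a coherent sheaf on $X$. Let $\Fs$ be a high syzygy of this sheaf in a locally free resolution. Since $S[1]\cong S$, its completions are as claimed.
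\end{proof}

\begin{lem}\label{local}
The module $S$ has rank two. There is $s\in S$ such that, for every $s'\equiv s\pmod{\m S}$, the quotient $S/Rs'$ is isomorphic to the ideal of a smooth surface germ.
\end{lem}
\begin{proof}
Let $I$ be the ideal of a plane. Then $\operatorname{Ext}^1(I,R)\cong R/I$ and the higher Ext groups vanish. A generator gives an extension
\[ 0\to R\to M\to I\to0 \]
with $\operatorname{Ext}^{>0}(M,R)=0$. So $M$ is maximal Cohen--Macaulay. It is not free, because $I$ needs three generators. Reflexive modules of rank one are free, so $M\cong S$. Let $s$ be the image of $1\in R$.

The determinant gives a pairing $\wedge:S\times S\to R$ with $s\wedge S=I$. Its values lie in $\m$, since $S$ has no free summand. Hence $I'=s'\wedge S$ agrees with $I$ modulo $\m^2$, and $R/I'$ is a quotient of a power series ring in two variables. In particular $I'$ has height at least two, so $0\to R\xrightarrow{s'}S\to I'\to0$ is exact. It follows that $R/I'$ has depth at least two. So it is regular of dimension two.
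\end{proof}

\begin{proof}[Proof of Proposition \ref{surf}]
Let $\Fs$ be as in Lemma \ref{sheaf}, let $r\geq2$ be its rank, and let $H=\Oo_X(1)$ be ample. For $d\gg0$ consider maps
\[ \varphi:\Oo_X(-d)^{\oplus(r-1)}\to\Fs \]
with prescribed values at the nodes. If $w_i=0$ we prescribe an injective map on fibres. If $w_i=1$ we prescribe the element $s$ of Lemma \ref{local}, together with a basis of the free summand. Take $\varphi$ general with these values.

The sections of $\Fs(d)$ vanishing at the nodes generate $\Fs(d)$ elsewhere. Matrices of size $r\times(r-1)$ and corank at least two have codimension six. So by generic smoothness, the degeneracy locus of $\varphi$ on the smooth locus of $X$ is smooth of codimension two.

At a node with $w_i=0$ the cokernel of $\varphi$ is free. At a node with $w_i=1$ we split off the last $r-2$ sections. The completed cokernel is then $S/Rs'$ with $s'\equiv s\pmod{\m S}$. By Lemma \ref{local} and local factoriality we obtain an exact sequence
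\[ 0\to\Ls^{-1}(-d)^{\oplus(r-1)}\to\Fs\otimes\Ls^{-1}\to I_Z\to0,\qquad \Ls=(\det\Fs)((r-1)d), \]
where $Z$ is a smooth surface containing exactly the required nodes.

Both $\Fs$ and $\Oo_X$ are Cohen--Macaulay. By duality and Serre vanishing, $H^1(\Fs\otimes\Ls^{-1})$ and $H^2(\Ls^{-1}(-d))$ vanish for $d\gg0$. So $H^1(I_Z)=0$, and $Z$ is connected. Finally the same sequence gives
\[ \chi(\Oo_Z)=\frac{H^4}{24}\big((r-1)r^4-r(r-1)^4\big)d^4+O(d^3). \]
The leading coefficient is positive, so $p_g(Z)\geq\chi(\Oo_Z)-1$ tends to infinity.
\end{proof}

\section{Estimating Picard numbers and Betti numbers}\label{sest}

\subsection{Avoiding the exceptional quadric}
The next proposition applies to an arbitrary resolution. It is the converse of the construction above.

\begin{pro}\label{avoid}
Let $g:W\to X$ be a resolution of a nodal fourfold, and let $p$ be a node with exceptional quadric $Q$. Assume that $Q$ does not appear as a divisor on $W$. Then some $g$-exceptional divisor maps onto a surface $Z$ with $\mult_pZ=1$.
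\end{pro}
\begin{proof}
\emph{Step 1: finding $Z$.}
Write $K_W=g^*K_X+\sum a_jE_j$, where the $a_j$ are positive integers. Let $F$ be the centre of $Q$ on $W$. It has codimension at least two and lies in $\bigcup E_j$. We have
\[ 2=a(Q,X)=a(Q,W)+\sum a_j\ord_Q(E_j),\qquad a(Q,W)\geq\operatorname{codim}F-1. \]
So $F$ is a surface and lies on exactly one exceptional divisor $E$. Moreover $\ord_Q(E)=1$ and $a(E,X)=1$.

A divisor of discrepancy one is not centred at a node. So $X$ is smooth at the generic point of $Z=g(E)$. It follows that $Z$ is a surface and that $\ord_E$ is the multiplicity along $Z$. Note that $p\in Z$.

\emph{Step 2: a linear system on $Q$.}
Let $D$ run through a very ample linear system on $W$, and put $M=g_*D$. Then $g^*M=D+\sum m_jE_j$ with $m_j$ independent of $D$. Let $m$ be the coefficient of $E$. We get
\[ \mult_ZM\geq m,\qquad \ord_Q(M)=\ord_Q(D)+m. \]
So the divisors $\tl M=\pi^*M-mQ$ are effective, and have multiplicity at least $m$ at every point of $\tl Z$. They cut out a linear system $\Lambda\subset|\Oo_Q(m)|$ which defines the dominant map $Q\dashrightarrow F$. Thus $m\geq1$, and:
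\begin{itemize}
\item the map given by $\Lambda$ has two-dimensional image;
\item every member of $\Lambda$ has multiplicity at least $m$ along the curve $C=\tl Z\cap Q$.
\end{itemize}

\emph{Step 3: the support of $C$ is a line.}
Suppose that two points of $C$ are not orthogonal for the quadratic form defining $Q$. Then there are a point $y\in C$ and a component $C_1$ of $C$ whose general point is not orthogonal to $y$. Fix a general $q\in Q$. For general $x\in C_1$, the plane through $x,y,q$ cuts a smooth conic on $Q$.

A member of $\Lambda$ through $q$ meets this conic with multiplicity at least $2m+1$, so it contains the conic. As $x$ varies the conics sweep out a surface through $q$, since $q\notin C_1$. The map given by $\Lambda$ is constant on this surface. But its general fibre is a curve, a contradiction.

Hence the linear span of $C$ lies in $Q$. So $C$ is supported on a line $L$.

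\emph{Step 4: the line is reduced.}
Projection from $L$ makes $\Bl_LQ$ a $\Pp^1$-bundle over $\Pp^2$, and $\Lambda$ is the pull-back of a linear system of plane curves of degree $m$. The fibres of the exceptional divisor of $\Bl_LQ$ over the points $x\in L$ map isomorphically onto the lines of a pencil in $\Pp^2$. Since the image is two-dimensional, the map given by $\Lambda$ is not constant on a general such line.

So for general $x\in L$, the initial forms of degree $m$ at $x$ of the members of $\Lambda$ span a space of binary forms of dimension at least two. They are not all multiples of a single $m$-th power. Hence their partial derivatives of order $m-1$ span the conormal space of $L$ in $Q$ at $x$.

Choose coordinates $(t,u,z_1,z_2)$ on $\tl X$ at $x$, with $Q=(t=0)$ and $L=(t=z_1=z_2=0)$. The derivatives of order $m-1$ in $z_1,z_2$ of the local equations of the divisors $\tl M$ vanish on $\tl Z$. Two of them have independent differentials on $Q$ at $x$. These two define a smooth surface germ which is transversal to $Q$ and contains $\tl Z$. So it is the germ of $\tl Z$. Therefore $\tl Z\cdot Q=L$ as cycles, and $\mult_pZ=1$.
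\end{proof}

\subsection{Correspondences modulo two}
Let $W$ and $W'$ be resolutions of a projective $n$-fold $X$, and let $a:V\to W$, $b:V\to W'$ be a common resolution. Put $\Phi=b_*a^*$ and $\Psi=a_*b^*$ on cohomology.

\begin{lem}\label{corr}
Let $j:P\to W$ be a smooth closed subscheme of pure codimension $c$, with normal bundle $\mathcal N$. Assume that:
\begin{enumerate}[(i)]
\item every component of $W\times_XW$ of dimension at least $n$, other than the diagonal, lies in $P\times P$;
\item the cup product with $c_c(\mathcal N)$ maps $H^{k-2c}(P,\Z)$ into $2H^k(P,\Z)$.
\end{enumerate}
Then $\Psi\Phi$ is invertible on $H^k(W,\Q)$. In particular $b_k(W)\leq b_k(W')$.
\end{lem}
\begin{proof}
The map $\Psi\Phi$ is induced by the composition of the graph of $W\dashrightarrow W'$ with its transpose. By refined intersection theory \cite{fu}, this composition is represented by an integral $n$-cycle on $W\times_XW$. Over a dense open subset of $X$ it is the diagonal. So (i) gives
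\[ \Psi\Phi=1+j_*\theta j^* \]
for some $\theta:H^k(P,\Z)\to H^{k-2c}(P,\Z)$. Since $j^*j_*$ is the cup product with $c_c(\mathcal N)$, the square of $j_*\theta j^*$ has image in $2H^k(W,\Z)$. Hence $\Psi\Phi$ is unipotent modulo two on $H^k(W,\Z)/\text{torsion}$, and its determinant is odd.
\end{proof}

\begin{pro}\label{betti}
Let $g:W'\to X$ be a resolution of a nodal fourfold. Then $b_k(W')\geq b_k(\tl X)$ for $k=3,4$. If some exceptional divisor is not contracted to a point, then $b_4(W')>b_4(\tl X)$.
\end{pro}
\begin{proof}
Apply Lemma \ref{corr} with $W=\tl X$ and $P=\bigsqcup Q_i$. Condition (ii) holds for $k=3$ because $H^3(Q_i,\Z)=0$. It holds for $k=4$ because the square of the hyperplane class of $Q_i$ is twice the class of a line. This gives the inequalities, and shows that $\Psi$ is surjective on $H^4$ with rational coefficients.

Let $E$ be an exceptional divisor with $\dim g(E)>0$, and let $H$ be ample on $X$. The class $E\cdot g^*H$ is non-zero. On the other hand $\Psi(E)$ is a combination of the $Q_i$, so
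\[ \Psi(E\cdot g^*H)=\Psi(E)\cdot\pi^*H=0. \]
Thus $\Psi$ is not injective on $H^4$.
\end{proof}

\section{Comparing different resolutions}\label{scmp}

\subsection{A morphism with two divisorial rays}
\begin{pro}\label{tworay}
Let $V$ be a smooth projective fourfold. There is a resolution $W\to V$ with $\rho(W/V)=2$ whose two extremal contractions are both divisorial. One of them maps $W$ onto a fourfold $X$ with one node. The other is $K_W$-trivial.
\end{pro}
\begin{proof}
Choose a smooth curve $\gamma\subset V$ and a point $y\in\gamma$. For $d\gg0$ take general sections $f_0$ of $I_\gamma(d)$ and $f_1$ of $(I_\gamma\cap\m_y^2)(d)$, and put $Y=(f_0=f_1=0)$.

By Bertini's theorem $Y$ is smooth away from $\gamma$. It is smooth along $\gamma\setminus\{y\}$, because two general sections of a globally generated bundle of rank three on a curve are everywhere independent. The quadratic part of $f_1$ at $y$ is a general form vanishing on the tangent line of $\gamma$, so $y$ is an $A_1$ point. Thus $Y$ is a normal irreducible surface. By Section \ref{snode},
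\[ X=\Bl_YV=(t_0f_0+t_1f_1=0)\subset V\times\Pp^1 \]
has one node. Its exceptional divisor is $Y\times\Pp^1$.

Let $\tl Y\to Y$ be the minimal resolution, with exceptional curve $C$. The strict transform of $\gamma$ has degree one on $C$. Adding the pull-back of a sufficiently ample divisor, we get a very ample divisor of degree one on $C$. A general pencil in its linear system has reduced base points away from $C$, and maps $C$ isomorphically onto $\Pp^1$.

The blow-up of $\tl Y$ at the base points therefore embeds in $Y\times\Pp^1$. To see that the map is an immersion along $C$, use $\m_y\Oo_{\tl Y}=\Oo(-C)$. The image is a smooth surface $Z\subset X$ which contains $\{y\}\times\Pp^1$, and hence the node. By Lemma \ref{blow}, $W=\Bl_ZX$ is smooth and $\rho(W/V)=2$. Let $E$ be the exceptional divisor of $W\to X$.

Let $\mathrm{pr}:V\times\Pp^1\to V$ be the projection, and $I_Z$ the ideal of $Z$ in $V\times\Pp^1$. Since $Y$ is normal we have $\mathrm{pr}_*\Oo_Z=\Oo_Y$, so $R^1\mathrm{pr}_*I_Z=0$. By Castelnuovo--Mumford regularity, $I_Z\otimes\Oo_{\Pp^1}(1)$ is generated over $V$. Hence
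\[ -K_W\equiv_V\Oo_{\Pp^1}(1)-E \]
is nef over $V$.

A general fibre of $Y\times\Pp^1\to Y$ meets $Z$ in one reduced point. So its strict transform $\Gamma$ satisfies $K_W\cdot\Gamma=0$. The ray contracted by $W\to X$ is $K_W$-negative, so $\Gamma$ spans the other extremal ray. The curves $\Gamma$ sweep out a divisor.
\end{proof}

\subsection{Two small resolutions without $K$-trivial curves}
\begin{pro}\label{toric}
There are a normal projective fivefold $X_0$, a curve $C\subset X_0$, a point $o\in C$, and two resolutions $T_1,T_2\to X_0$ which differ over $o$, such that for $i=1,2$:
\begin{enumerate}[(1)]
\item $T_i\to X_0$ is an isomorphism away from $C$.
\item The fibres over $C\setminus\{o\}$ are smooth rational curves on which $K_{T_i}$ has degree one.
\item The fibre over $o$ is the union of one such curve and a $\Pp^3$ with normal bundle $\Oo(-1)\oplus\Oo(-2)$.
\end{enumerate}
\end{pro}
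\begin{proof}
Consider the lattice of rank five with generators $u_1,u_2,v_1,v_2,w_1,w_2,w_3$ and relations
\[ w_1+w_2+w_3=v_1+v_2,\qquad u_1+v_1=u_2+v_2. \]
Let $\sigma$ be the cone spanned by the generators, $U$ its affine toric variety and $o\in U$ the fixed point. We use Gale duality \cite[Chapters 14 and 15]{cls}. The weights are
\[
\begin{array}{ccccc}
w_j&u_1&u_2&v_1&v_2\\ \hline
(1,0)&(0,1)&(0,-1)&(-1,1)&(-1,-1).
\end{array}
\]
The facets of $\sigma$ are spanned by the complements of the minimal positive relations among the weights. These relations are supported on
\[ \{u_1,u_2\},\quad\{w_j,v_1,v_2\},\quad\{w_j,u_1,v_2\},\quad\{w_j,u_2,v_1\}. \]
The weights of each triple generate $\Z^2$, so the corresponding facet is smooth. The remaining facet is $\tau=\langle v_1,v_2,w_1,w_2,w_3\rangle$, and its proper faces are smooth.

The character $(-1,2)$ defines a projective subdivision of $\sigma$. Its maximal cones are spanned by the complements of the pairs $\{u_1,v_1\}$, $\{w_j,v_1\}$ and $\{u_1,v_2\}$. The weights of each pair form a basis of $\Z^2$, so the subdivision is smooth. Explicitly, four maximal cones are spanned by $u_2,v_2$ and three of $u_1,w_1,w_2,w_3$. The fifth is $\langle u_2,v_1,w_1,w_2,w_3\rangle$.

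A cone of this subdivision which contains neither $\langle u_2,v_2\rangle$ nor $\langle w_1,w_2,w_3\rangle$ lies in a smooth facet of $\sigma$. So the exceptional locus consists of two orbit closures. The relation
\[ u_1+w_1+w_2+w_3=u_2+2v_2 \]
shows that the first is a $\Pp^3$ over $o$ with normal bundle $\Oo(-1)\oplus\Oo(-2)$. The second is a $\Pp^1$-bundle over the orbit closure of $\tau$. The relation $v_1+v_2=w_1+w_2+w_3$ shows that the canonical class has degree one on its fibres.

Interchanging $(u_1,v_1)$ and $(u_2,v_2)$ gives a second, different subdivision with the same properties. The two agree on $\tau$.

It remains to compactify. Let $v$ be a lattice vector at lattice distance one from the span of $\tau$, on the side opposite to $\sigma$. The cones $\sigma$ and $\tau+\mathbb R_{\geq0}v$ define a quasi-projective toric variety. It is singular exactly along the complete curve $C$ corresponding to $\tau$. Compactify it, and resolve the singularities of the compactification other than $C$, to obtain $X_0$.

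Both subdivisions extend by taking the join with $v$. This gives $T_1$ and $T_2$. An invariant divisor which is relatively ample over $U$ is also positive on the one new fibre, so the $T_i$ are projective.
\end{proof}

\section{Minimal resolutions in higher dimensions}\label{smain}

We now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $g:W\to X$ be a resolution. By Proposition \ref{avoid}, the quadrics over the even nodes are divisors on $W$. To each exceptional divisor $E$ whose image is a surface, attach the word $\mu(g(E))$. To each quadric over an odd node which appears on $W$, attach any word which is non-zero at that node. By Proposition \ref{avoid} again, these words cover the odd nodes. So $W$ has at least $e(X)+c(X)$ exceptional divisors.

Conversely, take $c(X)$ words which cover the odd nodes. Apply Proposition \ref{surf} to the first word and blow up the resulting surface. By Lemma \ref{blow} this introduces one divisor, removes the nodes in the support of the word, and changes nothing near the other nodes. Taking strict transforms, we see that the other words restrict to words of the new code. So we can repeat the procedure. After $c(X)$ steps only the even nodes remain, and we blow them up. This gives a resolution $W$ with $e(X)+c(X)$ exceptional divisors.

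Let $Z_1,\dots,Z_{c(X)}$ be the surfaces blown up. In the Grothendieck ring of varieties, $[W]-[X]-\mathbb L\sum[Z_k]$ is a polynomial in $\mathbb L=[\mathbb A^1]$. Taking Hodge--Deligne polynomials, we find that $h^{3,1}(W)-\sum p_g(Z_k)$ depends only on $X$. If $c(X)\geq1$, we can take $p_g(Z_1)$ arbitrarily large.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $\tl X$ is P-minimal, then it minimizes $b_2$. It minimizes $b_3$ and $b_4$ by Proposition \ref{betti}, and $b_1$ is a birational invariant. So $\tl X$ is B-minimal by Poincar\'e duality.

Conversely, let $W$ be B-minimal. By Proposition \ref{betti} every exceptional divisor of $W$ is contracted to a point. So each node is the image of an exceptional divisor, and $b_2(W)\geq b_2(\tl X)$. Hence $\tl X$ is P-minimal.

By Theorem \ref{thm1}, $\tl X$ is P-minimal exactly when $c(X)$ equals the number of odd nodes. This holds if there is at most one odd node. If $p$ and $q$ are distinct odd nodes, take words $w$ and $w'$ which are non-zero at $p$ and $q$ respectively. One of $w$, $w'$, $w+w'$ is non-zero at both. So $c(X)$ is smaller than the number of odd nodes.
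\end{proof}

For Theorem \ref{thm2} we use the Noether--Lefschetz theorem with base locus of Brevik and Nollet \cite[Theorem 1.1]{bn}, in the following form. Let $B\subset\Pp^3$ be a closed subscheme of dimension at most one which lies on a normal surface. Then for $d\gg0$, a very general surface of degree $d$ containing $B$ is normal. Its class group is generated by the hyperplane class and the supports of the curve components of $B$.

\begin{proof}[Proof of Theorem \ref{thm2}]
Fix distinct points $y_1,\dots,y_N\in\Pp^3$. Call a surface $Y\subset\Pp^3$ \emph{admissible} if it has $A_1$ points at the $y_i$ and is smooth elsewhere. Multiplicities of curves modulo two give the natural map from $\operatorname{Cl}(Y)$ to the sum $\Ff_2^N$ of the completed local class groups. Let $\Cd(Y)$ be its image.

Embed $\Pp^3$ in $\Pp^4$ as a hyperplane and put $X=\Bl_Y\Pp^4$. This is a rational fourfold with $N$ nodes. We claim that $\Cd(X)=\Cd(Y)$.

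The exceptional divisor is a $\Pp^1$-bundle over $Y$. By the localization sequence and the projective bundle formula, $\CH_2(X)$ is generated by:
\begin{itemize}
\item the strict transform of a general plane;
\item the section of the $\Pp^1$-bundle cut out by the strict transform of $\Pp^3$;
\item the preimages of curves $\gamma\subset Y$.
\end{itemize}
The first two miss the nodes. The preimage of $\gamma$ has multiplicity $\mult_{y_i}\gamma$ at the node over $y_i$. This proves the claim.

Admissible surfaces of a given large degree form an open subset of a linear system. There are only finitely many codes. So it is enough to realize each $\Cd\subset\Ff_2^N$ as $\Cd(Y)$ in every large degree.

Choose disjoint lines $L_i\ni y_i$. Let $Y_0$ be a general surface of large degree which contains the lines and is singular at the $y_i$. It is admissible, by the Bertini argument used in Proposition \ref{tworay}. For a word $w$, consider on the minimal resolution of $Y_0$ the divisor $\sum_{w_i=1}\tl L_i+kH$, where $H$ is the hyperplane class. It has degree $w_i\in\{0,1\}$ on the $i$-th exceptional curve. For $k\gg0$ it is big and base point free. So there is an integral curve on $Y_0$ whose word is $w$.

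Choose such curves $\gamma_1,\dots,\gamma_s$ for a basis of $\Cd$. Let $B\subset Y_0$ be the union of these curves and the subschemes of $\Pp^3$ defined by the ideals $\m_{y_i}^2$. Let $Y$ be a very general surface of large degree containing $B$.

By Bertini's theorem $Y$ is smooth away from $B$. Along the smooth locus of $B$, its differential is a general section of a globally generated bundle of rank two on a curve, so it does not vanish. At each of the finitely many remaining points, the required condition is open. It is satisfied by the union of $Y_0$ with a general surface. So $Y$ is admissible. Its class group is generated by $H$ and the $\gamma_k$, and hence $\Cd(Y)=\Cd$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Apply Proposition \ref{tworay} to an abelian fourfold, and multiply by an abelian variety of dimension $n-4$. We get morphisms $W\to X\to A$ with $A$ abelian. The two extremal contractions of $W$ over $A$ are still divisorial. One has the singular target $X$, and the other is $K_W$-trivial.

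Let $W\to T$ be a birational morphism to a terminal $\Q$-factorial projective variety. By Lemma \ref{alb} it is a morphism over $A$, so it contracts a face of the two-dimensional cone $NE(W/A)$. The target of a $K_W$-trivial divisorial contraction is not terminal. So $T$ is $W$, $X$ or $A$.

The variety $X$ is singular. The morphism $W\to A$ contracts a $K_W$-trivial curve, so it is not a blow-up along a smooth centre. Hence no smooth blow-down starts from $W$.

Suppose that a flip, the inverse of a flip, or a flop starts from one of $W$, $X$, $A$. By Lemma \ref{alb}, its small contraction is a morphism over $A$. But every non-trivial contraction of $W$ or $X$ over $A$ contracts a divisor, and $A$ has none. This is a contradiction, and the remaining assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Let $T_i\to X_0$ be as in Proposition \ref{toric}, and let $A$ be an abelian fivefold. Choose finite morphisms $X_0\to\Pp^5$ and $A\to\Pp^5$, and compose the second with a general automorphism of $\Pp^5$. Then $A\to\Pp^5$ is flat, and is \'etale over the image of $o$. By Kleiman's transversality theorem, $T_i\times_{\Pp^5}A$ is smooth. By flat base change, the direct image of its structure sheaf is the structure sheaf of $X_0\times_{\Pp^5}A$. So the latter scheme is normal.

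Let $X$ be the product of a connected component of $X_0\times_{\Pp^5}A$ with an abelian variety $A'$ of dimension $n-5$. Put $W_i=T_i\times_{X_0}X$. These are two different small resolutions of $X$, and their fibres are those of $T_i\to X_0$.

Let $P\subset W_i$ be the preimage of the $\Pp^3$ in $T_i$. It is a disjoint union of copies of $\Pp^3\times A'$, with normal bundle $\Oo(-1)\oplus\Oo(-2)$. The second Chern class of this bundle is divisible by two. By the description of the fibres, every component of $W_i\times_XW_i$ which is neither the diagonal nor contained in $P\times P$ has dimension at most $n-1$. So Lemma \ref{corr} applies for every $k$, and both $W_i$ are B-minimal.

The variety $X$ is finite over $A\times A'$. By Lemma \ref{alb}, a birational morphism from $W_i$ to a terminal $\Q$-factorial variety is a morphism over $X$. It is then small, and hence an isomorphism. So a desingularization of a flop starting from $W_i$ would come from a flop of $W_i$ itself. By Lemma \ref{alb} again, the flopping curves would lie in fibres of $W_i\to X$.

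On these fibres $K_{W_i}$ agrees with $K_{T_i}$, since the relative canonical bundle of $W_i\to T_i$ is pulled back from $A$. It restricts to $\Oo(-1)$ on each $\Pp^3$, and has degree one on the other components. So no curve in a fibre is $K_{W_i}$-trivial, and there is no such flop.
\end{proof}

\section{Further discussion}

\subsection{Essential divisors}
Propositions \ref{surf} and \ref{avoid} show that the exceptional quadric of a node is a divisor on every projective resolution if and only if the node is even. So this property is not determined by the analytic germ. A related dependence of essential valuations on the algebraic structure was found for threefolds by de Fernex \cite{df}.

\subsection{What remains open}
Our proof of Theorem \ref{thm4} uses a $K$-negative $\Pp^3$ in a fivefold whose normal bundle has even top Chern class. We do not know whether two B-minimal resolutions of a fourfold are always connected by desingularizations of flops.

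Theorem \ref{thm3} concerns factorizations which contain no smooth blow-up. It says nothing about the strong factorization conjecture, which was recently proved for threefolds by Tschinkel and Zhang \cite{tz}.

\end{document}
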